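\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{realitycheck}[theorem]{Reality check}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\HOM}{\mathcal{H}om}
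\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Unstabilizable Systems of Critical Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a generic real linear system with $m$ inputs, $p$ outputs and $n$ states, a classical problem is to find the least order of a compensator which stabilizes it. A parameter count suggests that order $q$ suffices when $n\le q(m+p-1)+mp$. For all even $m$ and $p$ and every $q$, we show that this fails on an open set of systems when equality holds. In particular, in these parities a generic system is stabilizable by static output feedback if and only if $n<mp$. We further determine the least order for every $n$ when there are two inputs and two outputs, where even the strict inequality turns out to be insufficient.
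\end{abstract}

\maketitle

\section{Introduction}

Given real matrices $A$, $B$, $C$ of sizes $n\times n$, $n\times m$ and $p\times n$, we consider the \textit{plant} $\dot x=Ax+Bu$, $y=Cx$. A \textit{compensator of order $q$} is a second real system $\dot z=A'z+B'y$, $u=C'z+D'y$ with $z\in\R^q$. Connecting the two gives an autonomous system with characteristic polynomial
\begin{equation}\label{eqn:closed-loop}
\varphi(s)=\det\begin{pmatrix} sI-A-BD'C & -BC'\\ -B'C & sI-A'\end{pmatrix}.
\end{equation}
The roots of $\varphi$ are the \textit{closed-loop poles}. The plant is \textit{stabilizable in order $q$} if some compensator puts all of them in the open left half-plane. It is \textit{pole assignable in order $q$} if every real monic polynomial of degree $n+q$ occurs as $\varphi$. The case $q=0$ is \textit{static output feedback}. We call a property \textit{generic} if it holds on an open dense set of triples $(A,B,C)$.

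For which $m,p,n,q$ is stabilizability generic? The static question was studied by Byrnes and Anderson \cite{BA} and is the subject of a problem note of Eremenko \cite{Er}. For the dynamic question and its pole placement analogue, see the open problems of Rosenthal and Willems \cite{RWi} and the minimal stability problem in \cite[\S2]{So}. Comparing the number of poles with the number of parameters in a compensator singles out the \textit{critical degree}
\[
n_q:=q(m+p-1)+mp.
\]
Over the complex numbers, pole assignability is generic exactly when $n\le n_q$ \cite{BB,Ro}. Over the reals, the best general sufficient condition is due to Wang \cite{Wa} for $q=0$ and to Rosenthal and Wang \cite{RW} for all $q$: pole assignability is generic if
\begin{equation}\label{eqn:RW}
n<n_q-\min\{r_m(p-1),\,r_p(m-1)\},
\end{equation}
where $r_m$ and $r_p$ are the remainders of $q$ modulo $m$ and $p$.

In the other direction, generic static stabilizability requires $n\le mp$ \cite{BA}, so the static question concerns only $n=mp$. There, pole assignability was shown not to be generic for $m=p=2$ by Willems and Hesselink \cite{WH}, for $\{m,p\}=\{2,4\}$ by Rosenthal and Sottile \cite{RS}, and for all even $m$ and $p$ by Eremenko and Gabrielov \cite{EG}. However, a plant may miss some polynomials and still be stabilizable. To our knowledge, the only case with $n\le n_q$ in which stabilizability was known not to be generic is $m=p=2$, $n=4$, $q=0$ (see \cite{BA}). In this paper we settle the critical degree whenever $m$ and $p$ are both even.

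\begin{bigtheorem}\label{thm:A} (As Theorem~\ref{thm:even-even}) Let $m$ and $p$ be even, let $q\ge0$, and let $n\ge n_q$. Then there is a nonempty open set of plants with $n$ states, none of which is stabilized by any compensator of order at most $q$.
\end{bigtheorem}

By \eqref{eqn:RW}, this is sharp whenever $m$ or $p$ divides $q$. In particular, for even $m$ and $p$, \textit{static stabilizability is generic if and only if $n<mp$}. One might expect that $n<n_q$ suffices for every $q$. This is false, and with two inputs and two outputs we can give the complete answer.

\begin{bigtheorem}\label{thm:B} (As Theorem~\ref{thm:two-by-two}) Let $m=p=2$. Then stabilizability in order $q$ is generic if and only if
\[
q\ge\left\lfloor \tfrac23\left\lfloor \tfrac n2\right\rfloor\right\rfloor,
\]
and the same holds for pole assignability.
\end{bigtheorem}

Here are the least orders for generic pole assignability when $m=p=2$:
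\begin{center}
\begin{tabular}{|l|ccccccccccc|}
\hline
$n$ & 3&4&5&6&7&8&9&10&11&12&13\\
\hline
over $\C$ & 0&0&1&1&1&2&2&2&3&3&3\\
over $\R$ & 0&1&1&2&2&2&2&3&3&4&4\\
\hline
\end{tabular}
\end{center}

A related result is Brazelton's computation of the enriched degree of the Wronski map \cite{Br}, which is the static pole placement map of one particular plant. He treats a fiber as the zero locus of a section of a sum of line bundles, reads off the local index from the Jacobian of this section, and finds that the Euler number is hyperbolic for $m$ and $p$ even. The real zeros then cancel when counted with signs, which leaves room for a section with no real zeros at all. We find one among the plants that commute with a complex structure. For these a circle acts on the zeros, so the Jacobian is singular at every zero which the circle moves. On the other hand, we prove that the equations are independent when the plant is allowed to vary. Together these leave a general such plant with no real solution. A similar count modulo a circle appears in phase retrieval \cite{CEHV}, and the reduction of stabilization to a single repeated pole goes back to \cite{BA}.

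Our method does not apply when $m$ or $p$ is odd. We list what it leaves undecided in Section~\ref{subsec:remaining}.

\subsection{Outline}
In Section~\ref{sec:prelim} we view plants and compensators as rational curves on Grassmannians, and reduce our theorems to finding a single curve. In Section~\ref{sec:even} we bound the dimensions of two incidence loci and deduce Theorem~\ref{thm:A}. Finally, in Section~\ref{sec:two} we write down an explicit family of curves which completes the proof of Theorem~\ref{thm:B}.

\section{Preliminaries}\label{sec:prelim}

We begin with the standard dictionary between linear systems and vector bundles on the projective line, for which we refer to \cite{MH} and \cite[\S2]{So}. We then explain how one curve yields an open set of unstabilizable plants, and introduce the family in which we will look for that curve.

\subsection{Systems as curves on the Grassmannian}
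Let $N=m+p$ and $V=\R^m\oplus\R^p$, and identify $\wedge^NV$ with $\R$. We work on $\PP^1=\PP^1_\R$, with coordinate $s$, function field $F=\R(s)$ and canonical bundle $\Omega$. Subbundles of $\cV=V\otimes\cO$ correspond bijectively to subspaces of $V_F=V\otimes F$. We use a script letter for a subbundle and the same italic letter for its subspace.

\begin{notation} We denote by $\cM_{r,d}$ the set of subbundles of $\cV$ of rank $r$ and degree $-d$, that is, of real morphisms $\PP^1\to\Gr(r,V)$ of degree $d$. It is a semialgebraic manifold of dimension $r(N-r)+dN$, with tangent space $\Hom(\cE,\cV/\cE)$ at $\cE$. In particular
\[
\dim\cM_{p,q}=n_q+q.
\]
We denote by $X_{r,d}$ the set of nonzero elements of $\wedge^rV\otimes\R[s]_{\le d}$ all of whose values are decomposable. It is compact up to scaling.
\end{notation}

We regard elements of $\R[s]_{\le d}$ as binary forms of degree $d$ when convenient. Each $\cE\in\cM_{r,d}$ has a Pl\"ucker vector $\pi_\cE\in X_{r,d}$, well defined up to a scalar. Conversely, removing common factors shows that each element of $X_{r,d}$ is $g\,\pi_\cE$ for some $d'\le d$, some $\cE\in\cM_{r,d'}$ and some $g\in\R[s]_{\le d-d'}$.

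A plant and a compensator have transfer functions $G=C(sI-A)^{-1}B$ and $G'=C'(sI-A')^{-1}B'+D'$. Taking wedge products of columns, we set
\[
\pi=\det(sI-A)\cdot\wedge^m\begin{pmatrix}I\\ G\end{pmatrix}\in X_{m,n},
\qquad
\kappa=\det(sI-A')\cdot\wedge^p\begin{pmatrix}G'\\ I\end{pmatrix}\in X_{p,q}.
\]
The vector $\pi$ depends polynomially on $(A,B,C)$, and the polynomial \eqref{eqn:closed-loop} equals $\pi\wedge\kappa$. Every $\cP\in\cM_{m,n}$ whose fiber at $\infty$ is $\R^m\oplus0$ is the graph of a strictly proper transfer function of McMillan degree $n$. A minimal realization of it is a plant with $n$ states whose vector $\pi$ is proportional to $\pi_\cP$.

For $\cP\in\cM_{m,n}$ and $\cK\in\cM_{p,q}$ we write $\varphi(\cP,\cK)=\pi_\cP\wedge\pi_\cK$. Up to a scalar, this is the determinant of $\cP\oplus\cK\to\cV$. We call the pair \textit{dependent} if it vanishes, that is, if $P\cap K\ne0$.

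\begin{lemma}\label{lem:intersection} If subbundles $\cE_1,\cE_2\subseteq\cV$ have degrees $-d_1,-d_2$, then the subbundle $\cE_1\cap\cE_2$ has degree at least $-d_1-d_2$.
\end{lemma}
\begin{proof} The sheaf $\cE_1/(\cE_1\cap\cE_2)$ embeds in $\cV/\cE_2$ with globally generated cokernel, so it has degree at most $d_2$.
\end{proof}

\begin{remark}\label{rmk:section} Let $q=0$ and $n=mp$, and let $\mathcal S$ be the tautological bundle on $\Gr(p,V)$. The coefficients of $1,s,\ldots,s^{n-1}$ in $\pi\wedge\kappa$ form a section of $\bigoplus_{i=1}^{mp}\det\mathcal S^*$, which vanishes exactly where $\pi\wedge\kappa\in\R s^n$. This is the bundle used in \cite[\S3]{Br}, where the section is instead given by values at $mp$ distinct points. We will find a plant for which our section has no real zero.
\end{remark}

\subsection{From one curve to an open set of plants}
Fix an open set $U\subseteq\C$ which meets the real line. The right half-plane is the case needed for Theorems~\ref{thm:A} and~\ref{thm:B}, while $U=\{|s|>1\}$ gives their analogues in discrete time.

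\begin{lemma}\label{lem:reduction} Let $\cP\in\cM_{m,d}$, and suppose that one of the following holds.
\begin{enumerate}
\item We have $n\ge d$, and $\pi_\cP\wedge\kappa\notin\R f$ for all $\kappa\in X_{p,q}$, where $f$ is a fixed one of the polynomials $s^{d+q}$ and $1$.
\item We have $n\ge d+1$, and $\pi_\cP\wedge\kappa\ne0$ for all $\kappa\in X_{p,q}$.
\end{enumerate}
Then there is a nonempty open set of plants with $n$ states for which every compensator of order at most $q$ leaves a closed-loop pole in $U$.
\end{lemma}
\begin{proof} Call $\pi\in\wedge^mV\otimes\R[s]_{\le n}$ \textit{trapped} if $\pi\wedge\kappa$ is nonzero and has a root in $U$ for every $\kappa\in X_{p,q}$. This is an open condition, by Rouch\'e's theorem and the compactness of $X_{p,q}$ up to scaling. Since $X_{p,q'}\subseteq X_{p,q}$ for $q'\le q$, it suffices to find one plant with $n$ states whose vector $\pi$ is trapped. Note that $\GL(V)$ and the real M\"obius transformations preserve $X_{p,q}$.

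In case (1) we may assume $f=s^{d+q}$, by substituting $1/s$ for $s$. The classes $[\pi_\cP\wedge\kappa]$ form a compact subset of $\PP(\R[s]_{\le d+q})$ which omits $[f]$. Hence for some $\varepsilon>0$, each of these binary forms has a root in the disc $\{|s|>\varepsilon\}\cup\{\infty\}$. A real M\"obius transformation carries this disc into $U$. After applying it, $\pi_\cP$ is trapped.

In both cases, use $\GL(V)$ to make the fiber of $\cP$ at $\infty$ equal to $\R^m\oplus0$, and take a minimal realization. Choose a real $a\in U$ and append $n-d$ decoupled states $\dot x_j=ax_j$. The resulting plant has $\pi$ proportional to $(s-a)^{n-d}\pi_\cP$, which is trapped.
\end{proof}

\subsection{Complex-linear plants}
From now on $m$ and $p$ are even, and we fix $J\in\End(V)$ with $J^2=-1$. A map is \textit{$J$-linear} if it commutes with $J$, and \textit{antilinear} if it anticommutes with $J$. The $J$-linear part of a map $\theta$ is $\theta^J=\frac12(\theta-J\theta J)$. If $\alpha$ is $J$-linear then $\tr(\theta\alpha)=\tr(\theta^J\alpha)$. Consequently, for bundles $\cE,\cF$ with an action of $J$, the trace pairing makes the bundles of $J$-linear maps $\HOM_J(\cE,\cF)$ and $\HOM_J(\cF,\cE)$ dual to each other.

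\begin{notation} We denote by $\cM^J_{r,d}\subseteq\cM_{r,d}$ the set of $J$-stable subbundles, which is the fixed locus of the circle $\{e^{tJ}\}$. For even $n$ we write $\Sigma=\cM^J_{m,n}$.
\end{notation}

The elements of $\cM^J_{r,d}$ are the complex rational curves of degree $d/2$ in the Grassmannian of complex $(r/2)$-planes of $(V,J)$. So for $r\in\{m,p\}$ this set is nonempty exactly when $d$ is even. It is then a manifold of dimension $\frac12\dim\cM_{r,d}$, with tangent space $\Hom_J(\cE,\cV/\cE)$ at $\cE$.

We say that a statement holds for \textit{general} $\cP\in\Sigma$ if it holds outside a semialgebraic subset of smaller dimension. If a semialgebraic set $Z\subseteq\Sigma\times M$ has codimension at least $c$, then its fiber over a general $\cP$ has dimension at most $\dim M-c$, and is empty if this number is negative \cite[\S9.3]{BCR}.

\begin{lemma}\label{lem:circle} Let $\cP\in\Sigma$ and $f\in\R[s]$. If only finitely many $\cK\in\cM_{p,q}$ satisfy $\varphi(\cP,\cK)\in\R^\times f$, then all of them are $J$-stable.
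\end{lemma}
\begin{proof} The circle fixes $\cP$, so it preserves the set of such $\cK$. A connected group acts trivially on a finite set.
\end{proof}

\section{Unstabilizable plants; even-even parity}\label{sec:even}

Throughout this section $m$, $p$ and $n$ are even. We will show that the conditions $\varphi\in\R^\times s^{n+q}$ and $\varphi=0$ have at least their expected codimensions, although the plant may only vary in $\Sigma$. In both cases Serre duality turns a relation among the equations into a rational endomorphism of $V$, which we control with one lemma from linear algebra. Lemma~\ref{lem:circle} then rules out the finite sets of compensators which a dimension count alone would allow.

\subsection{A lemma on endomorphisms}

\begin{notation} For a subspace $K\subseteq V_F$ we write $K_0=K\cap JK$ and $K_1=K+JK$. Both are $J$-stable.
\end{notation}

\begin{lemma}\label{lem:endomorphism} Let $P,K\subseteq V_F$ be subspaces such that $P$ is $J$-stable, $P\cap K_0=0$ and $P+K_1=V_F$. Suppose that $\theta\in\End(V_F)$ satisfies
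\begin{equation}\label{eqn:theta}
\theta V_F\subseteq K\subseteq\ker\theta
\qquad\text{and}\qquad
\theta^JV_F\subseteq P\subseteq\ker\theta^J.
\end{equation}
Then $\theta=\theta_0+\theta_1$, where $\theta_0$ kills $P+K$ and has image in $P\cap K$, while $\theta_1$ is antilinear, kills $K_1$ and has image in $K_0$. In particular, if $P\oplus K=V_F$ then $\theta$ is antilinear.
\end{lemma}
\begin{proof} For $x\in P$ we have $\theta^Jx=0$, so $\theta x=J\theta Jx$. Thus $\theta$ is antilinear on $P$, and $\theta P\subseteq K_0$. For $x\in K$ we have $\theta x=0$, so $\theta Jx=2J\theta^Jx$. Thus $\theta(JK)\subseteq P\cap K$. Since $V_F=P+K+JK$, the image of $\theta$ lies in the direct sum $(P\cap K)\oplus K_0$.

Let $\theta_0$ and $\theta_1$ be the two components of $\theta$. Then $\theta_0$ kills $P$ and $K$, and $\theta_1$ kills $K$ and $JK$. Finally, $\theta_1$ is antilinear on $P$ and zero on $K_1$, and these two $J$-stable subspaces span $V_F$.
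\end{proof}

\subsection{Compensators with a single closed-loop pole}

\begin{proposition}\label{prop:single-pole} Let $M$ be either $\cM_{p,q}$ or $\cM^J_{p,q}$. Then the set
\[
Z=\{(\cP,\cK)\in\Sigma\times M:\varphi(\cP,\cK)\in\R^\times s^{n+q}\}
\]
has codimension at least $n+q$ in $\Sigma\times M$.
\end{proposition}
\begin{proof} Partition $Z$ into finitely many semialgebraic submanifolds, on each of which the elementary divisors $s^{e_1},\ldots,s^{e_N}$ of $\cP\oplus\cK\to\cV$ at $s=0$ are constant. Let $S$ be one of them and fix a point $(\cP,\cK)\in S$. We will produce $n+q$ independent covectors which vanish on the tangent space of $S$.

We have $\sum e_i=n+q$. Set $e=\max e_i$, and let a bar denote reduction modulo $s^e$. The kernel and cokernel of $\overline\cP\oplus\overline\cK\to\overline\cV$ are both isomorphic to $\bigoplus_i\R[s]/(s^{e_i})$. Therefore $\overline\cP\cap\overline\cK$ has constant dimension along $S$, and it contains a vector $v$ with $v(0)\neq0$. Moreover the annihilator $W$ of $\overline\cP+\overline\cK$ in $V^*\otimes\R[s]/(s^e)$ has dimension $n+q$.

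A tangent vector to $\Sigma\times M$ is a pair of maps $\alpha:\cP\to\cV/\cP$ and $\beta:\cK\to\cV/\cK$. For $\eta\in W$, define
\[
\ell_\eta(\alpha,\beta)=\Res_{s=0}\ s^{-e}\bigl(\eta(\alpha v)-\eta(\beta v)\bigr)\,ds.
\]
Along a path in $S$ we may extend $v$ to a smooth family $v_t\in\overline\cP_t\cap\overline\cK_t$. Its derivative is congruent to $\alpha v$ modulo $\overline\cP$, and to $\beta v$ modulo $\overline\cK$. Hence $\ell_\eta$ vanishes on the tangent space of $S$. It remains to show that $\eta\mapsto\ell_\eta$ is injective.

Suppose that $\eta\ne0$ and $\ell_\eta=0$. Let $\theta\in\End(V)\otimes s^{-1}\R[s^{-1}]$ be the polar part of $s^{-e}\,v\otimes\eta$. Its most singular coefficient is the tensor product of $v(0)$ with the first nonzero Taylor coefficient of $\eta$, so it has \textit{rank one}.

First let $M=\cM_{p,q}$. Lift $v$ and $\eta$ to local sections of $\cK$ and $(\cV/\cK)^\vee$. Then $s^{-e}\,v\otimes\eta\,ds$ is a rational section of $\HOM(\cV/\cK,\cK)\otimes\Omega$ near $0$, whose residue pairing with every $\beta\in\Hom(\cK,\cV/\cK)$ vanishes. By Serre duality, some global rational section of this bundle has the same polar part at $0$ and no other pole. Viewed in $\End(V)\otimes\Omega$, it differs from $\theta\,ds$ by a form with at most a simple pole at $\infty$ and no other pole. Such a form is zero. This proves the first half of \eqref{eqn:theta}.

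Now lift $v$ and $\eta$ to local sections of $\cP$ and $(\cV/\cP)^\vee$ instead, and take the $J$-linear part of their product. The same argument, applied to $\HOM_J(\cV/\cP,\cP)\otimes\Omega$, proves the second half of \eqref{eqn:theta}. Since $P\oplus K=V_F$, Lemma~\ref{lem:endomorphism} shows that $\theta$ is antilinear.

If $M=\cM^J_{p,q}$, the argument just given for $\cP$ applies to both $\cP$ and $\cK$. Then $\theta^J$ kills $P\oplus K=V_F$, and again $\theta$ is antilinear.

In either case every coefficient of $\theta$ is an antilinear endomorphism of $V$. Such an endomorphism has $J$-stable image, hence even rank. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:single-pole} If $n\ge n_q$, then for general $\cP\in\Sigma$ no $\cK\in\cM_{p,q}$ satisfies $\varphi(\cP,\cK)\in\R^\times s^{n+q}$.
\end{corollary}
\begin{proof} Since $\dim\cM_{p,q}=n_q+q\le n+q$, there are finitely many such $\cK$. They are $J$-stable by Lemma~\ref{lem:circle}. But $\dim\cM^J_{p,q}<n+q$, so there is no $J$-stable one.
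\end{proof}

\subsection{Dependent compensators}

\begin{definition} A dependent pair $(\cP,\cK)\in\Sigma\times\cM_{p,q}$ is \textit{ordinary} if $P\cap K_0=0$ and $P+K_1=V_F$. Otherwise it is \textit{special}.
\end{definition}

For vector bundles $\cE,\cF$ on $\PP^1$ we write
\[
\langle\cE,\cF\rangle=\chi(\HOM(\cE,\cF))=\rk\cE\cdot\rk\cF+\rk\cE\cdot\deg\cF-\rk\cF\cdot\deg\cE.
\]
If $J$ acts on both bundles, then $\chi(\HOM_J(\cE,\cF))=\frac12\langle\cE,\cF\rangle$.

\begin{proposition}\label{prop:ordinary} The ordinary dependent pairs have codimension at least $n+q+1$ in $\Sigma\times\cM_{p,q}$.
\end{proposition}
\begin{proof} For such a pair let $L=P\cap K$. Then $L\cap JL=P\cap K_0=0$, and we put $\hat L=L\oplus JL\subseteq P$. Define integers by
\[
r=\dim L\ge1,\qquad a=-\deg\cL,\qquad \delta=\deg\bigl(\hat\cL/(\cL\oplus J\cL)\bigr),\qquad 2k=\dim V_F/K_1.
\]
Thus $\hat\cL$ has rank $2r$ and degree $\delta-2a$. These integers take finitely many values by Lemma~\ref{lem:intersection}, so we may fix them. The map $P\to V_F/K_1$ is onto and kills $\hat L$, which gives
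\begin{equation}\label{eqn:k-bound}
k\le\tfrac m2-r.
\end{equation}

Let $Y$ be the real variety of quadruples $(L,\hat L,P,K)$ of subspaces of $V$, of dimensions $r,2r,m,p$, such that $\hat L$ and $P$ are $J$-stable, $L\subseteq\hat L\subseteq P$ and $L\subseteq K$. Choosing $P$, $\hat L$, $L$ and $K$ in this order shows that $Y$ is smooth and projective. Our pair defines a morphism $c:\PP^1\to Y$, and we put $\mathcal T=c^*T_Y$. The scheme of morphisms $\PP^1\to Y$ has Zariski tangent space $H^0(\mathcal T)$ at $c$ \cite[II.1.7]{Ko}. It therefore suffices to prove that
\begin{equation}\label{eqn:goal}
h^0(\mathcal T)\le\dim\Sigma+\dim\cM_{p,q}-r(n+q+r).
\end{equation}

\textit{Step 1: the Euler characteristic.} The bundle $\mathcal T$ has a filtration with quotients $\HOM_J(\cP,\cV/\cP)$, $\HOM_J(\hat\cL,\cP/\hat\cL)$, $\HOM(\cL,\hat\cL/\cL)$ and $\HOM(\cK/\cL,\cV/\cK)$, the last being a subbundle. The first has Euler characteristic $\dim\Sigma$, and the others contribute
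\begin{align*}
\tfrac12\langle\hat\cL,\cP/\hat\cL\rangle&=r(m-2r)-rn+ma-\tfrac m2\delta,\\
\langle\cL,\hat\cL/\cL\rangle&=r^2+r\delta,\\
\langle\cK/\cL,\cV/\cK\rangle&=\dim\cM_{p,q}-(rm+rq+ma).
\end{align*}
Adding these, we obtain
\[
\chi(\mathcal T)=\dim\Sigma+\dim\cM_{p,q}-r(n+q+r)-\left(\tfrac m2-r\right)\delta.
\]
By \eqref{eqn:k-bound}, the inequality \eqref{eqn:goal} will follow from $h^1(\mathcal T)\le k\delta$.

\textit{Step 2: the dual of $H^1$.} By Serre duality $h^1(\mathcal T)=h^0(\mathcal T^\vee\otimes\Omega)$. Let $\xi\,ds$ be a global section of $\mathcal T^\vee\otimes\Omega$. Each $J$-linear $g\in\End(V)$ defines a vector field on $Y$, and hence a section of $\mathcal T$. Its pairing with $\xi\,ds$ is a regular form on $\PP^1$, so it is zero.

Now work at the generic point of $\PP^1$. Since $L=P\cap K$ and $\hat L=L+JL$ there, a tangent vector to $Y$ is determined by its components $\alpha\in\Hom_J(P,V_F/P)$ and $\beta\in\Hom(K,V_F/K)$. So we can write
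\[
\xi(\alpha,\beta)=\tr(\theta'\alpha)+\tr(\theta\beta),\qquad \theta'\in\Hom_J(V_F/P,P),\quad\theta\in\Hom(V_F/K,K).
\]
The vanishing on all $g$ says that $\theta'=-\theta^J$. Thus \eqref{eqn:theta} holds, and Lemma~\ref{lem:endomorphism} gives $\theta=\theta_0+\theta_1$.

The restrictions of $\alpha$ and $\beta$ to $L$ are both induced by the component $\lambda\in\Hom(L,V_F/L)$ of the tangent vector. As $\theta_0$ kills $P+K$ and has image in $L$, we find
\begin{equation}\label{eqn:cancel}
\tr(\theta_0^J\alpha)=\tr(\theta_0\alpha)=\tr(\theta_0\lambda)=\tr(\theta_0\beta).
\end{equation}
Hence $\xi(\alpha,\beta)=\tr(\theta_1\beta)$.

\textit{Step 3: the poles of $\theta_1$.} The form $\xi\,ds$ is regular on the subbundle $\HOM(\cK/\cL,\cV/\cK)$ of $\mathcal T$. This means that $\theta_1\,ds$ is regular modulo $L$. Let $\cK_0^+$ be the sheaf of rational sections $y$ of $\cK_0$ such that both $y$ and $Jy$ are regular modulo $L$. Since $\theta_1$ is antilinear, $\theta_1\,ds$ is a global antilinear map $\cV/\cK_1\to\cK_0^+\otimes\Omega$.

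For a local section $y$ of $\cK_0^+$, choose $x_1,x_2\in L$ such that $y-x_1$ and $Jy-x_2$ are regular. These are unique modulo $\cL$. The vector $x_1+Jx_2$ is regular, so it has a well-defined class in $\hat\cL/(\cL\oplus J\cL)$. If this class vanishes, then $x_1$ is regular, and so is $y$. Therefore $\cK_0^+/\cK_0$ is a torsion sheaf of degree at most $\delta$.

Since $H^0(\Omega)=0$, the form $\theta_1\,ds$ is determined by its polar part, which is an antilinear map $\cV/\cK_1\to(\cK_0^+/\cK_0)\otimes\Omega$. The bundle $\cV/\cK_1$ is locally free of rank $k$ over $\cO[J]$, so these maps form a real vector space of dimension at most $k\delta$. It follows that $h^1(\mathcal T)\le k\delta$.
\end{proof}

The corresponding statement for $J$-stable compensators is a form of the nondegeneracy of generic complex plants (c.f.\ \cite{Ro}). The same method gives a short proof.

\begin{proposition}\label{prop:complex} The dependent pairs have codimension at least $n+q+2$ in $\Sigma\times\cM^J_{p,q}$.
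\end{proposition}
\begin{proof} Now $L=P\cap K$ is $J$-stable, say of dimension $2r\ge2$. Replace $Y$ by the variety of triples of $J$-stable subspaces $(L,P,K)$ with $L\subseteq P\cap K$. Then
\begin{align*}
\chi(\mathcal T)&=\dim\Sigma+\tfrac12\langle\cL,\cP/\cL\rangle+\tfrac12\langle\cK/\cL,\cV/\cK\rangle\\
&=\dim\Sigma+\dim\cM^J_{p,q}-r(n+q+2r).
\end{align*}
In Step 2 both $\theta$ and $\theta'$ are now $J$-linear, so $\theta'=-\theta$. Hence $\theta$ kills $P+K$ and has image in $L$, and \eqref{eqn:cancel} with $\theta_0=\theta$ gives $\xi=0$. Thus $h^1(\mathcal T)=0$.
\end{proof}

\begin{lemma}\label{lem:special} If $(\cP,\cK)\in\Sigma\times\cM_{p,q}$ is a special dependent pair, then $(\cP,\cK')$ is dependent for some $q'\le2q$ and some $\cK'\in\cM^J_{p,q'}$.
\end{lemma}
\begin{proof} Suppose that $P\cap K_0\ne0$. By Lemma~\ref{lem:intersection} we have $\deg\cK_0\ge-2q$. Adding a pair of constant vectors $v,Jv\notin K_0$ and saturating raises the rank by two, and does not lower the degree. Repeating this, we enlarge $\cK_0$ to a $J$-stable $\cK'$ of rank $p$, and $P\cap K'\ne0$.

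If instead $P+K_1\ne V_F$, apply the same argument to the annihilators in $V_F^*$. Passing to the annihilator preserves the degree of a subbundle, and $K_1^\perp=K^\perp\cap JK^\perp$. We obtain a $J$-stable $\cK'\subseteq\cK_1$ of rank $p$ and degree at least $-2q$. Then $P+K'\ne V_F$, so $P\cap K'\ne0$.
\end{proof}

\begin{corollary}\label{cor:dependent} If $n\ge n_q-1$, then for general $\cP\in\Sigma$ no $\cK\in\cM_{p,q}$ satisfies $\varphi(\cP,\cK)=0$.
\end{corollary}
\begin{proof} For even $q'\le2q$ we have
\[
\dim\cM^J_{p,q'}-q'=\tfrac12mp+\tfrac12q'(N-2)<n_q\le n+1.
\]
By Proposition~\ref{prop:complex} and Lemma~\ref{lem:special}, a general $\cP$ therefore belongs to no special pair. Since $\dim\cM_{p,q}\le n+q+1$, Proposition~\ref{prop:ordinary} shows that it belongs to finitely many ordinary pairs. The compensators in these pairs are $J$-stable by Lemma~\ref{lem:circle}. But a dependent pair with $K$ stable under $J$ is special, so there are none.
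\end{proof}

\subsection{The critical degree}
We can now prove our main result, in which $n$ may have either parity.

\begin{theorem}\label{thm:even-even} Let $m$ and $p$ be even, let $q\ge0$ and $n\ge n_q$, and let $U\subseteq\C$ be an open set meeting the real line. Then there is a nonempty open set of plants with $n$ states for which every compensator of order at most $q$ leaves a closed-loop pole in $U$.
\end{theorem}
\begin{proof} Observe that $n_q\equiv q\pmod2$, and that $n_{q'}\le n_q$ for $q'\le q$. Write each $\kappa\in X_{p,q}$ as $g\,\pi_\cK$ with $\cK\in\cM_{p,q'}$ and $0\ne g\in\R[s]_{\le q-q'}$, so that $\pi_\cP\wedge\kappa=g\,\varphi(\cP,\cK)$.

Suppose that $q$ is even, and put $d=n_q$. Choose $\cP\in\cM^J_{m,d}$ for which the conclusions of Corollaries~\ref{cor:single-pole} and~\ref{cor:dependent} hold for every $q'\le q$. If $\pi_\cP\wedge\kappa\in\R s^{d+q}$, then comparing degrees gives $\varphi(\cP,\cK)\in\R s^{d+q'}$, which we have excluded. So Lemma~\ref{lem:reduction}(1) applies.

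Suppose that $q$ is odd, and put $d=n_q-1$. By Corollary~\ref{cor:dependent}, a general $\cP\in\cM^J_{m,d}$ satisfies $\pi_\cP\wedge\kappa\ne0$ for all $\kappa\in X_{p,q}$. So Lemma~\ref{lem:reduction}(2) applies.
\end{proof}

\begin{corollary}\label{cor:sharp} Let $m$ and $p$ be even, and suppose that $m$ or $p$ divides $q$, as happens for $q=0$. Then the following are equivalent:
\begin{enumerate}
\item stabilizability in order $q$ is generic;
\item pole assignability in order $q$ is generic;
\item $n<q(m+p-1)+mp$.
\end{enumerate}
\end{corollary}
\begin{proof} Condition (3) implies (2) by \eqref{eqn:RW}, and (2) clearly implies (1). Theorem~\ref{thm:even-even} shows that (1) implies (3).
\end{proof}

\begin{realitycheck} Let $q=0$ and $n=mp$. By \cite[\S3]{Br}, the Euler number of the bundle in Remark~\ref{rmk:section} is $\frac{n_\C}{2}\mathbb H$, where $n_\C$ is the degree of the Grassmannian and $\mathbb H$ is the hyperbolic form. Our proof did not use this value, but it agrees with it. Take one of the plants just constructed, and a stable polynomial whose fiber consists of $n_\C$ simple points. None of them is real, so they form $n_\C/2$ conjugate pairs, each of local index $\mathrm{Tr}_{\C/\R}\langle1\rangle=\mathbb H$.
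\end{realitycheck}

\section{Two inputs and two outputs}\label{sec:two}

In this section $m=p=2$, so that $n_q=3q+4$. For odd $q$ one case lies between \eqref{eqn:RW} and Theorem~\ref{thm:even-even}, namely $n=3q+3$. Here the dimension count allows whole circles of solutions, and we exclude them by a sign.

Identify $(V,J)$ with $(\C^2,i)$. For $\kappa\in\wedge^2V$, the function $H_\kappa(w)=w\wedge iw\wedge\kappa$ is a real quadratic form on $\C^2$ which is invariant under the circle. It is therefore a Hermitian form, and it depends linearly on $\kappa$.

\begin{lemma}\label{lem:hermitian} If $\kappa$ is nonzero and decomposable, then $H_\kappa$ is nonzero and is not definite.
\end{lemma}
\begin{proof} Let $K$ be the real plane of $\kappa$. The form $H_\kappa$ vanishes on $K$, so it is not definite. The complex lines which meet $K$ nontrivially form a point or a circle in $\PP^1(\C)$, and $H_\kappa(w)\ne0$ if $w$ spans any other line.
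\end{proof}

\begin{proposition}\label{prop:example} Let $q=2k-1$ be odd, and put $\tau=s^k$. Let $\cP$ be spanned over $F$ by $w$ and $iw$, where
\[
w=\bigl(1-(1-i)\tau^2,\ \ \tau^3-(1+i)\tau\bigr).
\]
Then $\cP\in\cM_{2,3q+3}$, and $\pi_\cP\wedge\kappa$ is nonconstant for every $\kappa\in X_{2,q}$.
\end{proposition}
\begin{proof} Put $\rho=\tau^2$, $g=1-(1-i)\rho$ and $h=\rho-1-i$, so that $w=(g,\tau h)$. The entries of $w$ are coprime, and the larger of their degrees in $s$ is $3k$. Thus $\pi_\cP=w\wedge iw$, and $\cP$ has degree $-6k=-(3q+3)$. For real $s$ we have
\[
|g|^2=1-2\rho+2\rho^2,\qquad |h|^2=2-2\rho+\rho^2,\qquad g\bar h=(-1+\rho-\rho^2)+i(1-2\rho+\rho^2).
\]
The coefficient matrix of $|h|^2,\re(g\bar h),\im(g\bar h)$ has determinant $-1$, and that of $|g|^2,\re(g\bar h),\im(g\bar h)$ has determinant $1$. So both triples are linearly independent.

We claim that $H\mapsto H(w)$ is injective on Hermitian forms whose entries are polynomials in $s$ of degree at most $q$. Write $H=\sum_{j=0}^{k-1}s^jH_j$, where each $H_j$ has degree at most one in $\tau$. Different terms contribute different exponents modulo $k$, so it suffices to treat a single form
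\[
H(w_1,w_2)=(x_0+x_1\tau)|w_1|^2+(y_0+y_1\tau)|w_2|^2+2\re\bigl((z_0+z_1\tau)w_1\bar w_2\bigr).
\]
If $H(w)=0$, then separating even and odd powers of $\tau$ gives
\begin{align*}
x_0|g|^2+\rho\bigl(y_0|h|^2+2\re(z_1g\bar h)\bigr)&=0,\\
x_1|g|^2+y_1\rho|h|^2+2\re(z_0g\bar h)&=0.
\end{align*}
The constant term of the first equation gives $x_0=0$, and the cubic term of the second gives $y_1=0$. The remaining coefficients vanish by the independence of the two triples. This proves the claim.

Now consider $H^\circ(w_1,w_2)=|w_1|^2+2|w_2|^2+2\tau\re(w_1\bar w_2)$, which has degree $k\le q$ in $s$. We compute
\[
H^\circ(w)=(1-2\rho+2\rho^2)+2\rho(2-2\rho+\rho^2)+2\rho(-1+\rho-\rho^2)=1.
\]
If $\pi_\cP\wedge\kappa=H_\kappa(w)$ is a constant $c$, the claim gives $H_\kappa=cH^\circ$. If $c=0$, this contradicts Lemma~\ref{lem:hermitian} at any real $s$ with $\kappa(s)\neq0$. If $c\ne0$, it contradicts the same lemma at $s=0$, where $H^\circ$ is definite.
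\end{proof}

\begin{theorem}\label{thm:two-by-two} Let $m=p=2$. Then the following are equivalent:
\begin{enumerate}
\item stabilizability in order $q$ is generic;
\item pole assignability in order $q$ is generic;
\item $q$ is even and $n\le3q+3$, or $q$ is odd and $n\le3q+2$;
\item $q\ge\lfloor\frac23\lfloor\frac n2\rfloor\rfloor$.
\end{enumerate}
\end{theorem}
\begin{proof} Conditions (3) and (4) both say that $2\lfloor n/2\rfloor\le3q+2$. Condition (3) is exactly \eqref{eqn:RW}, so it implies (2), and hence (1). Suppose that (3) fails. If $q$ is even, then (1) fails by Theorem~\ref{thm:even-even}. If $q$ is odd, then $n\ge3q+3$, and (1) fails by Proposition~\ref{prop:example} and Lemma~\ref{lem:reduction}(1) with $f=1$.
\end{proof}

For example, an open set of plants with two inputs, two outputs and six states cannot be stabilized in order one, although these compensators have eight parameters and there are only seven poles to move.

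\subsection{The remaining cases}\label{subsec:remaining}
Our plants exist only when $m$ and $p$ are both even, and we prove nothing in the other parities. There, pole assignability in the critical degree is generic whenever the number of complex solutions is odd \cite[\S2]{So}. It is natural to ask whether stabilizability fails to be generic whenever that number is even.

For even $m$ and $p$ other than $m=p=2$, our results leave undecided the range between \eqref{eqn:RW} and $n_q$. This range is empty when $m$ or $p$ divides $q$. For odd $q$ it contains $n=n_q-1$, where Corollary~\ref{cor:dependent} gives an open set of plants with no real dependent compensator. Since the method of \cite{Wa,RW} starts from such a compensator, it cannot reach that case.

\end{document}
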